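# Renormalized charged scalar current in the Kerr-Newman-de Sitter spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Hadamard renormalized current density of a charged scalar field in the Unruh state on a subextremal Kerr-Newman-de Sitter spacetime, in the exterior and between the event and inner horizons. Assuming only classical stability, we prove that the state is Hadamard in both regions. All components of the current are then given by an absolutely convergent mode sum and an explicit finite counterterm, with an error of any prescribed order in the cutoff. For vanishing rotation, we also prove the convergence of the formula of Klein and Zahn, which had been assumed.

## I. Introduction

A charged black hole (BH) polarizes the vacuum of a charged quantum field and exchanges charge with it. Both effects are encoded in the renormalized current density $\langle j_\nu\rangle$, the source of the semiclassical Maxwell equations. If the BH rotates, the current can also circulate around the axis, and the outflow of charge depends on the latitude.

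For the Reissner-Nordström-de Sitter (RNdS) spacetime, Klein and Zahn [1] expressed the current in the Unruh state as a mode sum plus a finite counterterm. Their formula was applied to the BH interior in [2]. Its derivation leaves two steps unproved: the convergence of the frequency integral is assumed, and that of the angular sum is inferred from numerics. It also depends on spherical symmetry, since it uses angular point splitting in a gauge where the potential vanishes on a whole sphere. With rotation there is no such gauge, and the angular eigenfunctions depend on the frequency.

Here we treat the Kerr-Newman-de Sitter (KNdS) spacetime, with no smallness condition on the rotation or the charges. As in [1], the field is assumed to be classically stable. We obtain three results.

1. The Unruh state is Hadamard in the exterior and between the event and inner horizons (Theorem 1).
2. In both regions the current is given by the mode sum (22) and the counterterm (29). The error can be made of arbitrarily high order in the cutoff without computing further Hadamard coefficients (Theorem 2).
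3. On RNdS, the integrals and the sum in the formula of [1] converge and give the renormalized current (Theorem 3).

We now place this among earlier results. After [1], Montagnon and Winstanley [3] computed the current on Reissner-Nordström by $t$-splitting. Breen, Montagnon, Taylor and Winstanley [4] developed a Euclidean method for static, spherically symmetric backgrounds, in which convergence is accelerated by expanding the parametrix to higher order. To our knowledge, no formula for the full renormalized current of a rotating charged BH has been given. The idea of splitting the points along a symmetry is taken from Levi and Ori [5], and was used for a neutral field on Kerr in [6]. The parametrix for charged fields is studied in [7, 8].

The Hadamard property of the Unruh state is known on RNdS [1, 9] and has been studied on Kerr(-de Sitter) in [10, 11]. There, large rotation is handled by analyzing the trapped null geodesics. Our Lemma 2 plays that role at the level of modes.

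Section II introduces the field and the state, and Sec. III proves the Hadamard property. The regularized current is derived in Sec. IV and the counterterm in Sec. V. Section VI treats the discharge and the nonrotating case. We set $\hbar=c=G=4\pi\epsilon_0=1$ and use the BH mass $M$ as the unit of length.

## II. Setup

The KNdS metric and potential are

$$
g=-\frac{\Delta}{\rho^2}\alpha^2+\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\beta^2,\qquad A=-\frac{Qr}{\rho^2}\alpha, \tag{1}
$$

where $\rho^2=r^2+a^2\cos^2\theta$, $\Xi=1+\Lambda a^2/3$, and

$$
\begin{aligned}
\alpha&=\Xi^{-1}(dt-a\sin^2\theta\,d\phi), & \Delta&=(r^2+a^2)(1-\Lambda r^2/3)-2Mr+Q^2,\\
\beta&=\Xi^{-1}\big((r^2+a^2)d\phi-a\,dt\big), & \Delta_\theta&=1+\tfrac13\Lambda a^2\cos^2\theta .
\end{aligned}\tag{2}
$$

We take $\Lambda>0$ and assume that $\Delta$ has three positive roots $r_-<r_+<r_c$. Region I is $r_+<r<r_c$, and region II is $r_-<r<r_+$. For $j\in\{+,c\}$ we put $\kappa_j=|\Delta'(r_j)|/2$. We define $r_*$ by $dr_*=dr/\Delta$, with $r_*-\ln|r-r_+|/2\kappa_+$ analytic at $r_+$. A dot denotes $d/dr_*$. In II, $r_*$ increases towards the future.

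For each radius $r_0$ there is a Killing field

$$
\xi=\Xi\big[(r_0^2+a^2)\partial_t+a\partial_\phi\big],\qquad \xi^2\big|_{r=r_0}=-\Delta\rho^2 . \tag{3}
$$

At $r=r_0$ it is timelike in I, including the ergoregions, and spacelike in II.

The field obeys $(D_\nu D^\nu-\mu^2)\Phi=0$, with $D=\nabla-iqA$ and $\mu^2\ge0$. Its classical current is $j_\nu=2q\,\mathrm{Im}(\Phi^*D_\nu\Phi)$. The equation separates [12] for $\Phi=e^{-i\omega t}Y R(r)$ with $Y=S(\theta)e^{im\phi}$. In terms of

$$
P(r)=\Xi\big[(r^2+a^2)\omega-am\big]-qQr,\qquad L(\theta)=\Xi\,(m-a\omega\sin^2\theta), \tag{4}
$$

one finds

$$
-\frac{(\sin\theta\,\Delta_\theta S')'}{\sin\theta}+\Big[\frac{L^2}{\Delta_\theta\sin^2\theta}+\mu^2a^2\cos^2\theta\Big]S=\lambda S, \tag{5}
$$

$$
\ddot R+VR=0,\qquad V=P^2-\Delta(\lambda+\mu^2r^2). \tag{6}
$$

The eigenvalues $\lambda\ge0$ are labeled by $\ell\ge|m|$. We take $S$ real and $Y$ normalized on the unit sphere.

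Let $\mathcal K$ be the operator in (5), with $\omega$ and $m$ replaced by $i\partial_t$ and $-i\partial_\phi$. The modes are eigenfunctions of a real, symmetric, elliptic operator on $\mathbb R\times S^2$,

$$
T=1-\partial_t^2-\partial_\phi^2+\mathcal K,\qquad\text{with eigenvalue}\quad \tau^2=1+\omega^2+m^2+\lambda . \tag{7}
$$

The min-max principle gives $\lambda\ge\ell(\ell+1)-2a\omega m$. Hence $\ell\le C\tau$ and $\sum_{\ell m}\int d\omega\,\tau^{-4}<\infty$. Moreover, $\lambda\ge\Xi^{-1}\min_\theta L^2$, and the linear map $(\omega,m)\mapsto(P+qQr,L)$ has determinant $\Xi^2\rho^2>0$. Therefore

$$
\tau^2\le C\big(1+P(r)^2+\lambda\big),\qquad |P'(r)|\le C\tau,\qquad r_-\le r\le r_c . \tag{8}
$$

Write $P_j=P(r_j)$. Let $u_+$ and $u_c$ be the solutions of (6) that behave as $e^{-iP_+r_*}$ at $r_+$ and as $e^{iP_cr_*}$ at $r_c$. We use the same definition of $u_+$ in II. With $\mathcal W=u_+\dot u_c-\dot u_+u_c$, the modes emitted by the two horizons and the radial Green function in I are

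$$
R_+=\frac{u_c}{\mathcal W}=\frac{\bar u_+}{2iP_+}+Bu_+,\qquad R_c=\frac{u_+}{\mathcal W},\qquad \mathcal G(r,r')=-\frac{u_+(r_<)u_c(r_>)}{\mathcal W}. \tag{9}
$$

The first equation defines $B$. The flux $\mathcal F[R]=\mathrm{Im}(\bar R\dot R)$ is independent of $r$, so that

$$
\mathcal F[R_+]=\frac{P_c}{|\mathcal W|^2}=\frac1{4P_+}-P_+|B|^2,\qquad \mathcal F[R_c]=-\frac{P_+}{|\mathcal W|^2}. \tag{10}
$$

To state the stability assumption, take a smooth function $h(r)$ equal to $-1$ near $r_+$ and to $1$ near $r_c$. The coordinates given by $dt_*=dt-h\,\Xi(r^2+a^2)dr_*$ and $d\phi_*=d\phi-h\,\Xi a\,dr_*$, and the gauge $A+hQr\,dr_*$, are regular at both future horizons.

> **(S)** In these coordinates and this gauge, the retarded solution for every source in $C_c^\infty(\mathrm I)$ decays exponentially in $t_*$, with all derivatives, uniformly on $[r_+,r_c]\times S^2$.

This is the decay that accompanies the positive spectral gap assumed in [1]. For slow rotation, the resonance theory of [13, 14] reduces it to the absence of quasinormal frequencies with $\mathrm{Im}\,\omega\ge0$. That condition is open in the parameters and holds at $a=0$ when $qQ$ is small compared with $\mu$ [15]. It fails for certain very light fields [14], so some assumption is needed. We assume (S) throughout.

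The Unruh state is the quasifree state whose two-point functions $G^+=\langle\Phi(x)\Phi^*(x')\rangle$ and $G^-=\langle\Phi^*(x')\Phi(x)\rangle$ are

$$
G^\pm=\frac{\Xi^2}{\pi}\sum_{\ell,m,j}\int_{-\infty}^\infty d\omega\;e^{-i\omega(t-t')}\,Y(\theta,\phi)\overline{Y(\theta',\phi')}\;X_j^\pm(r)\overline{X_j^\pm(r')}, \tag{11}
$$

$$
X_j^\pm=\sqrt{w_j^\pm}\,R_j^\pm,\qquad w_j^\pm=\frac{\pm P_j}{1-e^{\mp2\pi P_j/\kappa_j}} . \tag{12}
$$

In I, $R_j^\pm=R_j$. In II, positive frequency in the Kruskal coordinate is implemented by analytic continuation [16]. We continue $R_j$ around $r_+$ through $\pm\mathrm{Im}\,r>0$ and multiply by $e^{\mp\pi P_+/2\kappa_+}$. This gives

$$
R_+^\pm=e^{\mp\pi P_+/\kappa_+}\frac{\bar u_+}{2iP_+}+Bu_+,\qquad R_c^\pm=\frac{u_+}{\mathcal W}, \tag{13}
$$

$$
\mathcal F[X_+^\pm]=w_+^\pm\mathcal F[R_+]\mp\tfrac14,\qquad \mathcal F[X_c^\pm]=w_c^\pm\mathcal F[R_c]. \tag{14}
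$$

The pole at $P_+=0$ in (13) is only apparent. For $a=0$, the average $G=(G^++G^-)/2$ reproduces the $\coth$ and $1/\sinh$ weights of [1].

## III. The Hadamard property of the Unruh state

We call a quantity *tempered* if it is $O(\tau^K)$ for some $K$, and *negligible* if it is $O(e^{-c\tau})$ for some $c>0$. Such bounds are meant uniformly for radii in compact subsets of I or II. By (6), they pass from a solution on an interval to its derivatives. Once $\mathcal W\neq0$ is known, bounded values of $\tau$ are covered by continuity, so we may take $\tau$ large.

**Lemma 1.** *For real $\omega$ we have $\mathcal W\ne0$. The retarded Green function of $\mu^2-D_\nu D^\nu$ in I is*

$$
G_{\rm ret}=\frac{\Xi^2}{2\pi}\sum_{\ell,m}\int d\omega\;e^{-i\omega(t-t')}\,Y(\theta,\phi)\overline{Y(\theta',\phi')}\;\mathcal G(r,r'). \tag{15}
$$

*The quantities $\sup_{r_+<r<r_c}|\mathcal G(r,r')|$, $R_+(r')$ and $R_c(r')$ are tempered.*

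*Proof.* Fourier transform the retarded solution with source $f$, and project it on $Y$. The result $v(r)$ solves $(\Delta v')'+Vv/\Delta=-\Sigma$, where $\Sigma$ is the corresponding projection of $\rho^2f$. By (S), $e^{-i\int hP\,dr_*}v$ is smooth on $[r_+,r_c]$. Thus $v$ is a multiple of $u_+$ near $r_+$ and of $u_c$ near $r_c$.

Every $\Sigma\in C_c^\infty(r_+,r_c)$ occurs, as one sees by choosing $\rho^2f=\zeta(t)e^{-i\omega t}Y\Sigma$ with $\zeta\in C_c^\infty$ and $\int\zeta=1$. If $\mathcal W$ vanished, Green's identity would give $\int\Sigma u_+dr=0$ for all $\Sigma$, which is impossible. Hence $v=\int\mathcal G\Sigma\,dr'$, which proves (15).

By the uniform boundedness principle, $\int dt_*\sup|G_{\rm ret}f|\le C\|f\|_{C^n}$ for some $n$ and all $f$ supported in a given compact set. The derivatives of $Y$ are tempered because $T$ is elliptic. So the above choice of $f$ gives

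$$\sup_r\Big|\int\mathcal G(r,r')\Sigma(r')dr'\Big|\le C\tau^K\|\Sigma\|_{C^n}.$$

On at least one side of a given $r'$, the function $\mathcal G(r,\cdot)$ solves (6). On an interval of length $c/\tau$, with $c$ small, it is therefore close to an affine function. Testing with two bump functions of that width gives the pointwise bound. Finally, $|R_j(r')|=\lim_{r\to r_j}|\mathcal G(r,r')|$. ∎

The next lemma says that a mode cannot pass a radius where $P$ is small.

**Lemma 2.** *Let $r$ range over a compact subset of $(r_+,r_c)$, and let $\eta>0$ be small enough. If $|P(r_1)|\le\eta\tau$ for some $r_1$ in the closed interval between $r_j$ and $r$, then $R_j(r)$, $R_j'(r)$ and $1/\mathcal W$ are negligible.*

*Proof.* Take $j=+$; the other case is symmetric. Put $r_2=\max(r_1,r_++2\eta)\le r$. On $[r_2-\eta,r_2]$ we have $\Delta\ge c\eta$ and, by (8), $|P|\le C\eta\tau$ and $\lambda\ge c\tau^2$. These constants do not depend on $\eta$. For small $\eta$ it follows that $V\le-c\eta\tau^2$ on this interval.

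There, $\partial_{r_*}^2|R_+|^2\ge2|V||R_+|^2$. Since $R_+$ is tempered, comparison with a hyperbolic cosine shows that it is negligible on the middle third of the interval.

Let $\zeta(r)$ rise from 0 to 1 within that middle third. Then $\zeta R_+$ obeys the boundary conditions of $\mathcal G$, and it solves the radial equation with a negligible, compactly supported source. By Lemma 1, $\zeta R_+$ is negligible uniformly up to $r_c$. This proves the claim, because $|R_+|\to1/|\mathcal W|$ as $r\to r_c$. ∎

For the interior we use WKB frequencies. On an interval or complex path where $|V|\ge c\tau^2$, set $\Omega_0=\sqrt V$ and $\Omega_{n+1}=(V-i\dot\Omega_n)^{1/2}$. Since $V$ is a polynomial in $r$ with coefficients $O(\tau^2)$, induction gives

$$
\Omega_n=\Omega_0+\Delta\,O(1),\qquad e_n:=\Omega_n^2+i\dot\Omega_n-V=\Delta\,O(\tau^{1-n}), \tag{16}
$$

and these estimates may be differentiated in $r$. For a solution $R$ of (6), the quantity $d=\dot R+i\Omega_nR$ obeys

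$$
\dot d=i\Omega_nd+e_nR. \tag{17}
$$

Consider a real interval where $V\ge c\tau^2$, which may end at a horizon. There, $\int|\mathrm{Im}\,\Omega_n|\,|dr_*|$ is bounded, and $|\dot R|^2+V|R|^2$ changes by at most a bounded factor. Bounds on $R$ and $d$ thus propagate along it. By (8), this applies to every compact interval in II.

**Lemma 3.** *In II, $X=X_j^+$ is tempered, and there is a $K$ such that for all $n$*

$$
\dot X+i\Omega_nX=O(\tau^{K-n}). \tag{18}
$$

*Proof.* It suffices to prove this at $r=r_+-\eta$, for a small fixed $\eta$.

Suppose first that $|P_+|\ge\eta\tau$. Then $V\ge c\tau^2$ on $[r_+-\eta,r_+]$. One of $u_+$ and $\bar u_+$ behaves as $e^{-i|P_+|r_*}$. For this solution $d$ vanishes at the horizon, so (17) gives $d=O(\tau^{1-n})$. By (10), $B$ and $1/\mathcal W$ are tempered. It remains to show that the other solution enters $X$ with a negligible coefficient.

- If $P_+\ge\eta\tau$, this coefficient is zero or $\sqrt{w_+^-}/2iP_+$, and $w_+^-$ is negligible.
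- If $P_+\le-\eta\tau$, it is $\sqrt{w_+^+}\,B$ or $\sqrt{w_c^+}/\mathcal W$. Here $w_+^+$ is negligible. So is $w_c^+$ if $P_c\le-\eta\tau$. Otherwise $P=-\eta\tau$ somewhere in $[r_+,r_c]$, and Lemma 2 applies to $1/\mathcal W$.

Now suppose that $|P_+|\le\eta\tau$, so that $\lambda\ge c\tau^2$. We continue along the path $r=r_++\eta z^2$, with $z=1-s+is$ and $0\le s\le1$. On it, the branch of $\Omega_0$ that is positive at $s=1$ satisfies

$$
\Omega_0=-iz\sqrt{2\kappa_+\eta\lambda}\,\big(1+O(\eta)\big),\qquad i\Omega_0\frac{dr_*}{ds}=(i-1)\sqrt{2\eta\lambda/\kappa_+}\,\big(1+O(\eta)\big).
$$

Let $v$ solve (6) with $\dot v=-i\Omega_nv$ at $s=0$. Then $y=\dot v/v+i\Omega_n$ starts at zero and obeys $\dot y=2i\Omega_ny-y^2+e_n$. The linear term damps $y$ at a rate at least $c\sqrt\eta\,\tau$. Hence $y=O(\tau^{-n})$, and $|v|$ grows along the path by a factor at least $e^{c\sqrt\eta\,\tau}$.

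Normalize $v$ to one at $s=1$. The Wronskian of $v$ and $R_j$ is constant, and at $s=0$ it is $O(\tau^Ke^{-c\sqrt\eta\,\tau})$. For small $\eta$ it remains negligible after multiplication by $\sqrt{w_j^+}\,e^{-\pi P_+/2\kappa_+}$, since $|P_+|\le\eta\tau$. Evaluating it at $s=1$ gives

$$\dot X+i\Omega_nX=O(\tau^{-n})(1+|X|).$$

Consequently $\mathcal F[X]=-\mathrm{Re}\,\Omega_n|X|^2+O(\tau^{-n})(1+|X|^2)$. This flux is tempered by (14). So $X$ is tempered, and (18) follows. ∎

Complex conjugation, combined with $(\omega,m,q)\to-(\omega,m,q)$, gives the corresponding statements for $X_j^-$.

**Theorem 1.** *Under (S), Eq. (11) defines a Hadamard state on I and a Hadamard state on II.*

*Proof.* The modes are tempered, and integration by parts with $T$ shows that their integrals against a test function decay rapidly in $\tau$. Thus $G^\pm$ are positive distributional bisolutions.

We next check the commutator, using $w_j^+-w_j^-=P_j$. In I, Green's identity for $\mathcal G(\cdot,r)$ and $\overline{\mathcal G(\cdot,r')}$ gives

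$$
\mathrm{Im}\,\mathcal G(r,r')=\sum_jP_jR_j(r)\overline{R_j(r')}. \tag{19}
$$

By (15), $G^+-G^-=-i(G_{\rm ret}-G_{\rm adv})$, as required. In II, Eqs. (10) and (13) show that the radial kernel of $G^+-G^-$ is

$$\frac{u_+(r)\overline{u_+(r')}-\overline{u_+(r)}u_+(r')}{4P_+}.$$

At $r=r'$ it vanishes and has $r_*$-derivative $-i/2$. These are the canonical commutation relations on the Cauchy surfaces of constant $r$.

Let $\Psi(f)$ be the collection of integrals of $f$ against the conjugates of the modes $e^{-i\omega t}YX_j^+$, with measure $dt\,dr\,d\Omega$. This is an $L^2$-valued distribution. By the field equation, its wave front set lies in the light cone. By the microlocal criterion [17], the state is Hadamard if this set contains only positive frequency covectors, and the analogous set for $G^-$ only negative frequency ones. By symmetry, it suffices to treat $G^+$.

So let $f=\zeta(y)e^{ip\cdot y}$ in a small chart, with $p$ in a narrow cone around a null covector that is positive on future timelike vectors. We must show that $\|\Psi(f)\|=O(|p|^{-\infty})$.

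In I, choose the chart around radius $r_0$ so that $\xi=\partial/\partial y^0$. Then $p_0\ge c|p|$. There are three groups of modes.

- Let $\tau\ge C|p|$, with $C$ large. Then $e^{-ip\cdot y}(T-\tau^2)e^{ip\cdot y}$ is multiplication by a function below $-\tau^2/2$, plus an operator with coefficients $O(\tau)$. Iteration gives $f=(T-\tau^2)f_n+O(\tau^{-n})$ with $f_n$ compactly supported. These modes thus contribute $O(\tau^{-\infty})$.
- Let $\tau\le C|p|$ and $P(r_0)>-p_0/2$. Integration by parts in $y^0$ gives $O(|p|^{-\infty})$.
- For the remaining modes, $\tau$ is comparable to $|p|$, and $P\le-\eta\tau$ on the support of $\zeta$ if this support and $\eta$ are small. If $P_j\le-\eta\tau$, then $w_j^+$ is negligible. Otherwise $R_j$ is negligible by Lemma 2.

In II, use $r_*$ as a coordinate, so that its conjugate momentum obeys $p_*\ge c|p|$. For $\tau\le|p|^{1/2}$, each integration by parts in $r_*$ gains a factor $\tau/|p|$. For $\tau\ge|p|^{1/2}$, Lemma 3 gives

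$$\partial_{r_*}(\bar Xe^{ip_*r_*})=i(\bar\Omega_n+p_*)\bar Xe^{ip_*r_*}+O(\tau^{K-n}).$$

Since $\mathrm{Re}\,\Omega_n\ge c\tau$, repeated integration by parts gives $O(\tau^{K-n})$ for every $n$. Summing over the modes completes the proof. ∎

## IV. The regularized current in the Unruh state

Fix $x$ in I or II. Let $\gamma(s)$ be the orbit through $x=\gamma(0)$ of the Killing field (3) with $r_0=r(x)$. We use the gauge invariant point-split current

$$
J_\nu(s)=2q\,\mathrm{Im}\big[e^{iq\Theta(s)}D_\nu G(x,\gamma(s))\big],\qquad \Theta(s)=\int_0^sA(\dot\gamma)\,ds', \tag{20}
$$

where $D_\nu$ acts on the first argument and $\dot\gamma=d\gamma/ds$. By Theorem 1, $G$ is smooth near $(x,\gamma(s))$ for small $s\ne0$.

Instead of taking $s\to0$ directly, we average over $s$. Fix $N\ge3$. Choose a real even function $\psi\in C_c^\infty$, supported in $1<|s|<2$, such that

$$
\int\psi\,ds=1,\qquad \int s^n\psi\,ds=\int s^n\ln|s|\,\psi\,ds=0\quad(1\le n\le N). \tag{21}
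$$

Such a function exists because $1$, $s^n$ and $s^n\ln s$ are linearly independent on $(1,2)$. This is a form of Richardson extrapolation. The cosine transform $\chi(k)=\int\psi(s)\cos(ks)\,ds$ is a Schwartz function with $\chi(0)=1$.

We first apply $\chi(\delta\sqrt T)$ to the second argument of $G$. This multiplies each mode by $\chi(\delta\tau)$, so the mode sum converges absolutely with all derivatives. At the radius of $x$, a mode $\varphi$ satisfies $\xi^\nu D_\nu\varphi=-iP\varphi$. Its contribution to (20) is therefore proportional to $\mathrm{Im}(e^{iPs}\bar\varphi D_\nu\varphi)$. We also have

$$-\omega\,dt+m\,d\phi-qA=(L\beta-P\alpha)/\rho^2 .$$

Averaging $J(\epsilon s)$ with $\psi$ now gives the one-form

$$
j^{\epsilon,\delta}=\frac{q\,\Xi^2}{\pi}\sum_{\ell,m}\int_{-\infty}^\infty d\omega\;\chi(\epsilon P)\,\chi(\delta\tau)\,S^2\Big[\frac{\mathcal N}{\rho^2}(L\beta-P\alpha)+\frac{\mathcal J}{\Delta}\,dr\Big]. \tag{22}
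$$

Here $\mathcal N=\sum_{j,\pm}|X_j^\pm(r)|^2$ and $\mathcal J=\sum_{j,\pm}\mathcal F[X_j^\pm]$. By (10) and (14), in both regions

$$
\mathcal J=\frac{\Gamma}{4}\Big[\coth\frac{\pi P_+}{\kappa_+}-\coth\frac{\pi P_c}{\kappa_c}\Big],\qquad \Gamma=\frac{4P_+P_c}{|\mathcal W|^2}, \tag{23}
$$

where $\Gamma$ is the greybody factor.

It remains to estimate the effect of $\delta$. We use $\chi(\delta\sqrt T)=\int\psi(s)\cos(\delta s\sqrt T)\,ds$ and finite propagation speed, as in [18]. The regularized kernel at $\gamma(\epsilon s)$ then depends only on $G$ within a distance $O(\delta)$ of that point.

On a ball of radius $c\epsilon$ around it, the Hadamard form shows that the $n$-th derivatives of $D_\nu G$ are $O(\epsilon^{-3-n})$. After rescaling by $\epsilon$, we have a wave equation with uniformly smooth coefficients and with data equal to $\epsilon^{-3}$ times uniformly smooth functions. We Taylor expand its solution in the rescaled time $\delta s/\epsilon$ and use (21). For $0<\delta\le\epsilon^2$ this gives

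$$
j^{\epsilon,\delta}_\nu=\int\psi(s)J_\nu(\epsilon s)\,ds+O\big(\epsilon^{-3}(\delta/\epsilon)^{N+1}\big). \tag{24}
$$

In I, we may set $\delta=0$ by dominated convergence. Indeed, modes with $|P(r)|\le\eta\tau$ are negligible by Lemma 2, and for the others $\chi(\epsilon P)=O(\tau^{-\infty})$.

## V. The calculation of the parametrix

The first part of this calculation holds on any four-dimensional background with $\nabla^\mu F_{\mu\nu}=0$. It applies to any curve $\gamma$ whose tangent $\xi$ has constant nonzero norm. We write $b=\nabla_\xi\xi$.

For a Hadamard state,

$$
G=\frac1{8\pi^2}\Big[\frac{\Upsilon\,\Pi}{\sigma}+\mathcal V\ln|\sigma|\Big]+G_{\rm reg},\qquad \langle j_\nu\rangle=2q\,\mathrm{Im}\,D_\nu G_{\rm reg}\big|_{x'=x}. \tag{25}
$$

Here $\sigma$ is Synge's world function, $\Upsilon$ is the square root of the Van Vleck determinant, and $\Pi=\exp(iq\int_{x'}^xA)$ is taken along the geodesic. Truncating the series for $\mathcal V$ at high order makes $G_{\rm reg}$ as many times differentiable as we wish. At coinciding points, $\mathcal V$ is real, and the imaginary parts of its first gauge covariant derivatives are multiples of $\nabla^\mu F_{\mu\nu}$ [8]. They therefore vanish.

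Use normal coordinates $y$ centered at $x$ and the radial gauge, in which $A_\nu=\frac12y^\mu F_{\mu\nu}+O(y^2)$. The curve is $y=s\xi+\frac12s^2b+O(s^3)$. With the first argument at the origin, we have $\Pi=1$, $\Upsilon=1+O(s^2)$, $\partial_\nu\sigma=-y_\nu$, and $\sigma=\frac12\xi^2s^2+O(s^4)$.

Moving the first argument sweeps out a thin triangle. By Stokes' theorem,

$$\partial_\nu\Pi=-iq\int_0^1(1-v)F_{\nu\rho}(vy)\,y^\rho\,dv+O(s^3).$$

We also have $A(\dot\gamma)=\frac14s^2F_{\mu\rho}\xi^\mu b^\rho+O(s^3)$. Thus

$$
\begin{aligned}
\partial_\nu\Pi&=-iq\Big[\frac s2F_{\nu\rho}\xi^\rho+\frac{s^2}4F_{\nu\rho}b^\rho+\frac{s^2}6\xi^\mu\xi^\rho\nabla_\mu F_{\nu\rho}\Big]+O(s^3),\\
\Theta&=\frac{s^3}{12}F_{\mu\rho}\xi^\mu b^\rho+O(s^4).
\end{aligned}\tag{26}
$$

The parametrix contributes to (20) the amount

$$\frac q{4\pi^2}\Big[\frac{q\Theta\,y_\nu}{\sigma^2}+\frac{\mathrm{Im}\,\partial_\nu\Pi}{\sigma}\Big]+O(s\ln|s|).$$

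Since $\sigma/s^2$ is smooth and nonzero, every term in the remainder is a smooth function of $s$, possibly multiplied by $\ln|s|$. It follows that

$$
J_\nu(s)=-\frac{q^2F_{\nu\rho}\xi^\rho}{4\pi^2\xi^2\,s}+\langle j_\nu\rangle-Z_\nu+f_\nu(s)+\tilde f_\nu(s)\ln|s|. \tag{27}
$$

The functions $f_\nu$ and $\tilde f_\nu$ vanish at $s=0$ and can be taken of class $C^{N+1}$. The counterterm is

$$
Z_\nu=\frac{q^2}{24\pi^2\xi^2}\Big[3F_{\nu\rho}b^\rho+2\xi^\mu\xi^\rho\nabla_\mu F_{\nu\rho}-\frac{2\xi_\nu}{\xi^2}F_{\mu\rho}\xi^\mu b^\rho\Big]. \tag{28}
$$

As a check, take $a=0$ and $\xi=\partial_\theta$. Then $b=-(\Delta/r)\partial_r$, $F_{tr}=-Q/r^2$, and $F_{\nu\rho}\xi^\rho=0$ along the curve. Equation (28) gives $Z=q^2Q\Delta\,dt/(24\pi^2r^5)$, which is the counterterm of [1].

We now evaluate (28) for the Killing field (3). The field strength is

$$
F=\mathcal E\,dr\wedge\alpha+\mathcal B\sin\theta\,d\theta\wedge\beta,\qquad \mathcal E=\frac{Q(r^2-a^2\cos^2\theta)}{\rho^4},\qquad \mathcal B=\frac{2Qra\cos\theta}{\rho^4}.
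$$

Put $\varkappa=\Delta'/2-r\Delta/\rho^2$. Using $b_\nu=-\frac12\partial_\nu\xi^2$, one finds at $r=r_0$

$$
\begin{aligned}
\xi_\nu&=-\Delta\alpha_\nu, & \partial_r\xi_\nu&=-2\varkappa\alpha_\nu+\frac{2ar\Delta_\theta\sin^2\theta}{\rho^2}\beta_\nu,\\
b^r&=\Delta\varkappa, & b^\theta&=-\frac{a^2\Delta\Delta_\theta\sin\theta\cos\theta}{\rho^2}.
\end{aligned}
$$

The one-form $E_\nu=F_{\nu\rho}\xi^\rho$ equals $\mathcal E\rho^2dr$ at $r_0$, and it is invariant under $\xi$. Hence $2\nabla_\xi E_\nu=-2E_\mu\nabla_\nu\xi^\mu=\mathcal E\Delta\,\partial_r\xi_\nu$. The first two terms in the bracket of (28) equal $F_{\nu\rho}b^\rho+2\nabla_\xi E_\nu$, where

$$F_{\nu\rho}b^\rho=-\mathcal Eb^r\alpha_\nu-\mathcal B\sin\theta\,b^\theta\beta_\nu .$$

The whole bracket is thus

$$-\mathcal E\Delta\varkappa\,\alpha+\frac{a\Delta\Delta_\theta\sin^2\theta}{\rho^2}\,(a\mathcal B\cos\theta+2r\mathcal E)\,\beta .$$

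Since $a\mathcal B\cos\theta+2r\mathcal E=2Qr^3/\rho^4$, we obtain

$$
Z=\frac{q^2Q}{48\pi^2\rho^8}\Big[(r^2-a^2\cos^2\theta)(\rho^2\Delta'-2r\Delta)\,\alpha-4ar^3\Delta_\theta\sin^2\theta\,\beta\Big]. \tag{29}
$$

Finally, we average (27) with $\psi$. The pole drops out because $\psi$ is even. By (21), the Taylor terms of $f_\nu$ and $\tilde f_\nu$ drop out up to order $N$. Together with (24), this proves our main result.

**Theorem 2.** *Assume (S), and let $N\ge3$ and $\psi$ be as in (21). At every point of I and II, the mode sum (22) converges absolutely for $\epsilon,\delta>0$. As $\epsilon\to0$,*

$$
\boxed{\ \langle j_\nu\rangle_{\rm U}=j_\nu^{\epsilon,\epsilon^2}+Z_\nu+O(\epsilon^{N-2})\ } \tag{30}
$$

*with $Z$ given by (29). In I, the sum also converges absolutely for $\delta=0$, and $\langle j_\nu\rangle_{\rm U}=j_\nu^{\epsilon,0}+Z_\nu+O(\epsilon^N)$.*

The counterterm is independent of $\mu$ and of $\psi$. The same radial functions serve for all points, since no change of gauge is involved.

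## VI. Analytical results

Neither (22) nor (29) has a $\theta$-component, so $\langle j_\theta\rangle_{\rm U}=0$.

The radial component needs no counterterm. It also needs no cutoff, because $\mathcal J$ is negligible. To see this, suppose first that $|P|\le\eta\tau$ somewhere in $[r_+,r_c]$. Then $1/\mathcal W$ is negligible by Lemma 2. Otherwise $P_+$ and $P_c$ have the same sign and exceed $\eta\tau$ in modulus. In that case the bracket in (23) is negligible, while $\Gamma$ is tempered by (10). Dominated convergence now gives, in both I and II,

$$
\rho^2\langle j^r\rangle_{\rm U}=\frac{q\,\Xi^2}{4\pi}\sum_{\ell,m}\int d\omega\;S(\theta)^2\,\Gamma\,\Big[\coth\frac{\pi P_+}{\kappa_+}-\coth\frac{\pi P_c}{\kappa_c}\Big]. \tag{31}
$$

The right-hand side is independent of $r$. The current is therefore conserved, and charge flows along the cones of constant $\theta$, with the same angular profile inside and outside the BH. Integrating (31) over the sphere with weight $\Xi^{-2}$ recovers the familiar total flux, namely the difference of the Hawking fluxes of the two horizons [19].

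We now return to $a=0$. The radial component of the formula of [1] is (31). For the time component, put $k=\omega-qQ/r$ and regard $\mathcal N$ as a function $\mathcal N_\ell(k)$. In our notation, the formula of [1] then reads

$$
\langle j_t\rangle_{\rm U}=-\frac q{4\pi^2}\sum_{\ell=0}^\infty(2\ell+1)\int_0^\infty dk\;k\big[\mathcal N_\ell(k)-\mathcal N_\ell(-k)\big]+\frac{q^2Q\Delta}{24\pi^2r^5}. \tag{32}
$$

**Theorem 3.** *Let $a=0$ and assume (S). In I and II, each integral in (32) converges absolutely, the resulting series in $\ell$ converges absolutely, and (32) holds.*

*Proof.* Fix $\ell$ and let $|k|\to\infty$. Then $V\ge c\tau^2$ on all of $[r_-,r_c]$, and $\mathrm{Re}\,\Omega_n=r^2|k|+O(|k|^{-1})$.

In I, Eq. (19) shows that $\mathcal N_\ell=|\mathrm{Im}\,\mathcal G(r,r)|$ up to a negligible term. Here $\mathcal G(r,r)^{-1}=\dot u_+/u_+-\dot u_c/u_c$. By (17), this equals $-2i\,\mathrm{sgn}(k)\,\mathrm{Re}\,\Omega_n+O(\tau^{1-n})$.

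In II, Lemma 3 gives $\mathrm{Re}\,\Omega_n|X_j^\pm|^2=\mp\mathcal F[X_j^\pm]$, up to an error of arbitrarily high order if $n$ is large. By (10) and (14), these four terms add up to $1/2$.

In both regions, therefore, $\mathcal N_\ell=(2r^2|k|)^{-1}+O(|k|^{-3})$. The integrand in (32) is $O(k^{-2})$, which proves the first claim.

Next, let $x'$ have the same radius as $x$, with time separation $s$ and angular separation $\vartheta$. Put $z=1-\cos\vartheta$. Define $J_t(s,z)$ as in (20), along the curve of constant speed in $t$ and $\vartheta$. Its Legendre coefficients are the terms of the sum in (32), with a factor $\cos ks$ inserted in the integrals. They are continuous at $s=0$ by the first claim. We show that $J_t(s,\cdot)\to J_t(0,\cdot)$ as a distribution on the sphere, so that no term supported at $z=0$ arises.

Away from $z=0$ this follows from Theorem 1, because distinct points of the sphere are not causally related. Near $z=0$, Eqs. (25) and (26) give

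$$J_t=\frac{c_4}{\sigma^2}+\frac{c_1}{\sigma}+c_0\ln|\sigma|+\text{a continuous function},$$

with the poles understood as finite parts. The coefficients $c_i$ are smooth in $(s,z)$ and vanish to order at least $i$ in $(s,\vartheta)$. Moreover, $\sigma$ is a smooth positive multiple of $z-z_0$, where $z_0=\Delta s^2/2r^4+O(s^4)$.

Multiply by a test function and expand the numerators around $z_0$. The coefficient of $(z-z_0)^{-2}$ is $O(s^4)$, and that of $(z-z_0)^{-1}$ is $O(s)$. The finite part integrals of these two powers over $z>0$ are $O(s^{-2})$ and $O(\ln|s|)$, so both terms tend to zero. The remaining terms converge in $L^1$.

The terms of the sum in (32) are thus the Legendre coefficients of $J_t(0,z)$. Near $z=0$, this function has the form $f(z)+\tilde f(z)\ln z$ with $f,\tilde f\in C^2$. By (27) with $\xi=\partial_\theta$, we have $\tilde f(0)=0$ and $f(0)=\langle j_t\rangle_{\rm U}-q^2Q\Delta/(24\pi^2r^5)$. The function therefore belongs to the Sobolev space $H^2(S^2)$. Its Legendre series converges absolutely and uniformly, and evaluating it at $z=0$ gives (32). ∎

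## VII. Conclusion

We have obtained the renormalized current of a charged scalar field on KNdS as a mode sum with a finite, explicit counterterm and a proved rate of convergence. The result covers the exterior, including the ergoregions, and the region between the event and inner horizons. The Hadamard property needed for the renormalization was derived from classical stability. For RNdS, the same estimates establish the formula of [1].

Three limitations remain. Stability is a hypothesis, and we have not determined the full set of parameters for which it holds. For $a\ne0$ we have treated I and II separately, without proving the Hadamard property on the horizon between them. We have also not evaluated the formula numerically. Doing so would give the charge density and the azimuthal current of a rotating BH, including their behavior near the inner horizon.
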